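\documentclass[a4paper,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}[prop]{Remark}
\newtheorem{thm}{Theorem}[section]

\newcommand{\ee}{{\mathrm{e}}}
\newcommand{\dd}{{\mathrm{d}}}
\newcommand{\itg}[1]{\langle #1\rangle}

\begin{document}
\title{\textbf{A boundary value approach to the hyperoctahedral Picard expansion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brouder and Patras expanded the effective adiabatic evolution operator of a degenerate quantum system in iterated integrals indexed by the signed permutations without regressions. We give a short proof of their theorem. The operator is the final value of a solution of the Schr\"odinger equation with one component prescribed at each end of the time interval, and the expansion is the Picard iteration of this boundary value problem. As a complement, we show that the expansion converges uniformly in the adiabatic parameter when the perturbation is small compared with the spectral gap.
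\end{abstract}

\section*{Introduction}

The first two sections recall the objects related by the main theorem of Brouder and Patras \cite[Thm~5.1]{BP09}. One is the operator $UP(PUP)^{-1}$, by which Morita \cite{morita} extended the Gell-Mann and Low formula \cite{GellMann} to degenerate systems. Here $U$ is the evolution operator and $P$ projects on the unperturbed ground states. The other is the sum of the signed permutations without regressions. Only the definitions are needed.

The third section proves the theorem. The original proof is an induction on partially expanded integrals, which relies on shuffle identities and on an enumeration of signed permutations. The simplest earlier proof known to us is due to Brouder, Mestre and Patras \cite[Thm~1 and Sect.~II.B]{BMP10}. They establish an equivalent formula with step functions, whose statement they attribute to Michels and Suttorp and to Dmitriev and Solnyshkina. To do so, they split the $n$-th term of the Picard series of $U$ into $2^{n-1}$ pieces, group the pieces according to the leftmost occurrence of $P$, and factor the integrals. They then resum to a relation $UP=P+KPUP$ for an auxiliary series $K$, and eliminate $PKP$. Both proofs thus rearrange the series of $UP$ until the factor $PUP$ appears.

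We divide by this factor at the outset. Since it is a constant, the quotient still solves the linear Schr\"odinger equation. Its component along $1-P$ is known at the initial time and its component along $P$ at the final time. Integrating each component from the end where it is known gives one integral equation, whose iterates are the terms of the theorem. Nothing has to be regrouped or cancelled, and the formula need not be known in advance. The only step kept from \cite{BMP10} is the last one, which sorts the integration variables.

Integrating one component forward and the other backward is a classical device. It is the Lyapunov--Perron method of stability theory \cite{Perron,Coppel}, and it underlies Feynman's treatment of positrons \cite{Feynman}. The resulting kernel is the one in \cite{BMP10}, where its analogy with the Feynman propagator is pointed out. Our contribution is to observe that the boundary value problem by itself proves the theorem.

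The last section is a complement and plays no part in the proof. The computations of \cite{BP09} are made order by order, and neither the convergence of the series nor the existence of the adiabatic limit is addressed there. We derive both from the same iteration, under a gap condition.

\section{The effective adiabatic evolution operator}\label{sect1}

Let $H_0$ be a self-adjoint operator on a Hilbert space, let $P$ be the orthogonal projection on the eigenspace of its lowest eigenvalue, and put $Q:=1-P$. A self-adjoint perturbation $V$ is switched on at a rate $\epsilon>0$ during the time interval $J:=(-\infty,0]$. In the interaction picture, the evolution is generated by
$$h(t):=-i\,\ee^{\epsilon t}\,\ee^{iH_0t}V\ee^{-iH_0t},\qquad t\in J.$$
As in \cite{BMP10}, we take $V$ bounded, so that the integrals below make sense in the strong topology and Fubini's theorem applies to them.

We keep track of the order of perturbation by a parameter $\lambda$, whose physical value is $1$. The evolution operator is the power series $U(t)=\sum_{n\geq0}\lambda^nU_n(t)$ determined by
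\begin{equation}\label{evol}
U(t)=1+\lambda\int_{-\infty}^t h(s)U(s)\,\dd s.
\end{equation}
This is the Picard (or Dyson) series. Since $\|U_n(t)\|\leq(\|V\|/\epsilon)^n/n!$, it converges absolutely for every $\lambda$.

The series $PU(0)P$ has constant term $P$. It therefore has an inverse $N$ among the formal series of operators on the image of $P$. We extend $N$ by zero on the image of $Q$, so that
\begin{equation}\label{N}
QN=0,\qquad PU(0)N=P.
\end{equation}
The operator to be expanded is
$$U_{GL}(\epsilon):=U(0)P\,\big(PU(0)P\big)^{-1}=U(0)N.$$
The effective adiabatic evolution operator is by definition $U_{GL}:=\lim_{\epsilon\to0}U_{GL}(\epsilon)$.

\section{Signed permutations without regressions}

The definitions of this section are those of \cite{BP09}. A signed permutation $\bar\sigma$, that is, an element of the hyperoctahedral group $B_n$, is a permutation $\sigma=(\sigma(1),\dots,\sigma(n))\in S_n$ some of whose entries carry a bar. Put
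$$A(t):=Qh(t),\qquad B(t):=-Ph(t).$$
The iterated integral attached to $\bar\sigma$ is
$$\itg{\bar\sigma}:=\int_{\Delta_n}X_1(t_{\sigma(1)})\cdots X_n(t_{\sigma(n)})\,\dd t_1\cdots\dd t_n,
\qquad \Delta_n:=\{t_n<\dots<t_1\leq0\},$$
where $X_j=B$ if the $j$-th entry is barred and $X_j=A$ otherwise. For instance, $\itg{(3,\bar1,2)}$ is the integral of $A(t_3)B(t_1)A(t_2)$ over $\Delta_3$. The bracket is extended by linearity.

A position $j<n$ is a \emph{progression} of $\bar\sigma$ if $\sigma(j)<\sigma(j+1)$ and the $(j+1)$-th entry is unbarred, or if $\sigma(j)>\sigma(j+1)$ and that entry is barred. Otherwise it is a \emph{regression}. Having no regression thus means that, for $1\leq j<n$,
\begin{equation}\label{rule}
X_{j+1}=\begin{cases}A&\text{if }\sigma(j)<\sigma(j+1),\\ B&\text{if }\sigma(j)>\sigma(j+1),\end{cases}
\end{equation}
with no condition on $X_1$. The sum of the elements of $B_n$ without regressions is written $R^n_\emptyset$. For example, $R^2_\emptyset=(1,2)+(\bar1,2)+(2,\bar1)+(\bar2,\bar1)$.

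\section{A boundary value problem and its Picard expansion}

We can now state the theorem of Brouder and Patras.

\begin{thm}\label{main}
For every $\epsilon>0$, we have the identity of formal power series
\begin{equation}\label{exp}
U_{GL}(\epsilon)=P+\sum_{n\geq1}\lambda^n\,(1-P)\itg{R^n_\emptyset}P.
\end{equation}
It also holds between operators at $\lambda=1$ whenever both sides are defined, that is, whenever $PU(0)P$ is invertible on the image of $P$ and the series converges in norm. Hence, order by order or between operators,
$$U_{GL}=\lim_{\epsilon\to0}\Big(P+\sum_{n\geq1}(1-P)\itg{R^n_\emptyset}P\Big),$$
each side existing as soon as the other does.
\end{thm}

Indeed, put $W(t):=U(t)N$, so that $W(0)=U_{GL}(\epsilon)$. By (\ref{evol}) and (\ref{N}),
$$W'=\lambda hW,\qquad QW(-\infty)=0,\qquad PW(0)=P.$$
Integrate $(QW)'=\lambda AW$ from $-\infty$, integrate $(PW)'=-\lambda BW$ from $0$, and add:
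\begin{equation}\label{key}
W(t)=P+\lambda\int_{-\infty}^tA(s)W(s)\,\dd s+\lambda\int_t^0B(s)W(s)\,\dd s.
\end{equation}
Write $G(t,s):=A(s)$ for $s\leq t$ and $G(t,s):=B(s)$ for $s>t$. Equation (\ref{key}) says that the coefficients of $W=\sum_n\lambda^nW_n$ are $W_0=P$ and $W_n(t)=\int_JG(t,s)W_{n-1}(s)\,\dd s$. Therefore, for $n\geq1$,
\begin{equation}\label{cube}
W_n(0)=\int_{J^n}A(s_1)G(s_1,s_2)\cdots G(s_{n-1},s_n)P\,\dd s_1\cdots\dd s_n.
\end{equation}
Now sort the variables. Outside a null set, $s_j=t_{\sigma(j)}$ for a unique $\sigma\in S_n$ and a unique $(t_1,\dots,t_n)\in\Delta_n$. The factor $G(s_j,s_{j+1})$ is then $A(t_{\sigma(j+1)})$ if $\sigma(j)<\sigma(j+1)$ and $B(t_{\sigma(j+1)})$ otherwise, which is the rule (\ref{rule}). The first factor $A=Q(A+B)$ accounts for the two choices of $X_1$. Thus $W_n(0)=Q\itg{R^n_\emptyset}P$, and (\ref{exp}) is proved.

To pass to operators, call $\Omega$ the right-hand side of (\ref{exp}), so that
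\begin{equation}\label{prod}
U(0)P=\Omega\cdot PU(0)P.
\end{equation}
In a Banach algebra, the Cauchy product of a convergent series and an absolutely convergent one converges to the product of their sums (Mertens' theorem). So (\ref{prod}) holds at $\lambda=1$ if $\Omega$ converges there, and we multiply it by $(PU(0)P)^{-1}$. The last assertion follows from the definition of $U_{GL}$, and the proof is complete.

\medskip

At order two, for example, the regions $s_2<s_1$ and $s_2>s_1$ of (\ref{cube}) give
$$W_2(0)=\int_{\Delta_2}\big(A(t_1)A(t_2)+A(t_2)B(t_1)\big)P\,\dd t_1\dd t_2=\itg{(1,2)+(2,\bar1)}P.$$
The integrals of the two other terms of $R^2_\emptyset$ begin with $B$ and are annihilated by $1-P$.

\begin{rem}
The particular form of $h$ and the spectral meaning of $P$ were not used. The proof applies to any bounded idempotent $P$ and any strongly continuous $h$ with integrable norm, on any time interval. In particular, it covers the setting of \cite[Thm~1]{BMP10}, whose formula is (\ref{cube}).
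\end{rem}

\begin{rem}
It matters that the denominator is taken at the final time. The usual time-dependent wave operator $Y(t)=U(t)P(PU(t)P)^{-1}$ agrees with $W$ at $t=0$, but it obeys the quadratic equation $Y'=\lambda(hY-YhY)$, whose iteration leads to the binary trees of \cite{BMP10}.
\end{rem}

\section{Convergence and the adiabatic limit}

We end with a condition under which the inverse, the sum and the limit in Theorem~\ref{main} all exist. Other proofs of the existence of the adiabatic limit, both termwise and nonperturbative, are given in \cite{BMP10}. Here we rewrite (\ref{cube}) in imaginary time. The use of complex times is standard in this subject; see for example \cite{FU14}.

Adding a constant to $H_0$ does not change $h$, so we may assume that $H_0P=0$.

\begin{prop}
Suppose that $H_0\geq\gamma>0$ on the image of $Q$. Then $Q\itg{R^n_\emptyset}P$ has norm at most $(4\|V\|/\gamma)^n$ and converges in norm as $\epsilon\to0$. If moreover $4\|V\|<\gamma$, then, at $\lambda=1$, the operator $PU(0)P$ is invertible on the image of $P$ for every $\epsilon>0$, the series (\ref{exp}) converges uniformly in $\epsilon$, and $U_{GL}$ exists as a norm limit.
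\end{prop}

To see this, put $g(u):=-\ee^{-uH_0}Q$ for $u\geq0$ and $g(u):=P$ for $u<0$, and define
$$F_0(t):=P,\qquad F_n(t):=\int_Jg(t-s)\,\ee^{-i\epsilon s}\,VF_{n-1}(s)\,\dd s.$$
For an integer $m\geq1$ and a bounded operator $C$, integrating the exponentials gives
\begin{align*}
\int_JG(t,s)\,\ee^{iH_0s}\,\ee^{(m-1)\epsilon s}\,C\,\dd s&=\ee^{iH_0t}\,c_m(\ee^{\epsilon t})\,VC,\\
\int_Jg(t-s)\,\ee^{-i\epsilon s}\,V\,\ee^{-i(m-1)\epsilon s}\,C\,\dd s&=c_m(\ee^{-i\epsilon t})\,VC,
\end{align*}
with the same polynomial in both lines:
$$c_m(x):=-x^m(H_0-im\epsilon)^{-1}Q+i\,\frac{1-x^m}{m\epsilon}\,P.$$
By induction, starting from $w_0=P$, there are polynomials $w_n$ with bounded operator coefficients such that $W_n(t)=\ee^{iH_0t}w_n(\ee^{\epsilon t})$ and $F_n(t)=w_n(\ee^{-i\epsilon t})$. Hence $W_n(0)=w_n(1)=F_n(0)$. With $s_0:=0$ and $u_j:=s_{j-1}-s_j$, this reads
$$Q\itg{R^n_\emptyset}P=\int_{J^n}\ee^{-i\epsilon(s_1+\dots+s_n)}\,g(u_1)V\cdots g(u_n)VP\,\dd s_1\cdots\dd s_n.$$
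We have $\|g(u)\|\leq\ee^{-\gamma(u+|u|)/2}$ and $u_1+\dots+u_n=-s_n\geq0$. The norm of the integrand is therefore at most $\|V\|^n\ee^{-\gamma(|u_1|+\dots+|u_n|)/2}$. This bound does not depend on $\epsilon$, and its integral over $\mathbb R^n$ is $(4\|V\|/\gamma)^n$. It justifies writing $F_n(0)$ as a multiple integral, and it gives the first assertion by dominated convergence.

Assume now that $4\|V\|<\gamma$. For $0\leq\lambda\leq1$, the series $\Omega$ converges absolutely and uniformly in $\epsilon$. It thus has a limit as $\epsilon\to0$, and $\|\Omega\|\leq M:=(1-4\|V\|/\gamma)^{-1}$. Since $U(0)$ is unitary for real $\lambda$, equation (\ref{prod}) gives $\|\phi\|\leq M\|PU(0)P\phi\|$ for $\phi$ in the image of $P$. The inverse of $PU(0)P$ therefore has norm at most $M$ wherever it exists. It exists at $\lambda=0$, and for fixed $\epsilon$ the operator $PU(0)P$ is uniformly norm continuous in $\lambda\in[0,1]$. The Neumann series then extends invertibility, by steps of a fixed length, up to $\lambda=1$. Theorem~\ref{main} now gives $U_{GL}(\epsilon)=\Omega$ at $\lambda=1$, which proves the Proposition.

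\end{document}
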